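\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The number of integral unitary representations]{On the number of integral unitary representations of $p$-adic symplectic groups}
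\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the irreducible unitary representations of $p$-adic $\Sp_{2n}$ whose infinitesimal character is a sum of integral powers of the norm. When these powers are bounded, we give an asymptotic formula and show that almost all of the representations lie in $L$-packets of Arthur type. With no bound, the logarithm of the count has order $\sqrt{n\log n}$ and almost none of them do. For each bound, we also find the largest number of local Arthur packets that can contain one representation.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\mathbb{Q}_p$ and put $G_n=\Sp_{2n}(F)$. We call an irreducible representation of $G_n$ \emph{integral} if its infinitesimal character is a sum of characters $|\cdot|^j$ with $j\in\Z$, and we call these integers its \emph{exponents}. The trivial and Steinberg representations are examples.

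One of the central objects of harmonic analysis on a $p$-adic group is its unitary dual. For general linear groups, Tadi\'c's classification (\cite{Tad86}) identifies the integral unitary representations with Arthur parameters, so counting them is a problem about partitions. For $G_n$, Atobe and M\'inguez proved that an integral representation is unitary exactly when it lies in a local Arthur packet (\cite{AM25}). This does not yet give a count. The packets have very different sizes and they overlap. Both their members (\cite{Xu21, Ato22a}) and their overlaps (\cite{Ato23, HLL22}) are described by algorithms.

\begin{prob}\label{problem}
How many integral unitary representations does $G_n$ have when $n$ is large? What proportion of them lie in the $L$-packet $\Pi_{\phi_\psi}$ of some Arthur parameter $\psi$?
\end{prob}

The second question asks how much is gained when the $L$-packets of Arthur type are enlarged to Arthur packets. Earlier counts concern special families. The unramified unitary dual is explicit (\cite{MT11}), and Tadi\'c has drawn attention to its size: for $\Sp_{340}(F)$ it has $11{,}322{,}187{,}942$ isolated points (\cite[\S1]{Tad12}). For an integral tempered representation, Hazeltine, Kumar, and Tung gave a recursion for the number of Arthur packets containing it (\cite{HKT26}). To our knowledge, the order of growth in Problem \ref{problem} was not known.

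The answer depends on whether the exponents are allowed to grow with $n$.

\begin{thm}[Theorem \ref{thm bounded}]\label{intro bounded}
Fix $m\geq1$. As $n\to\infty$, the number of integral unitary representations of $G_n$ with exponents at most $m$ is asymptotic to
\[
\frac{2^m\,(2n)^{m(m+2)}}{(m(m+2))!\,\bigl(1!\,3!\cdots(2m+1)!\bigr)^2}.
\]
The proportion of them lying in $L$-packets of Arthur type tends to $1$.
\end{thm}

\begin{thm}[Theorem \ref{thm unbounded}]\label{intro unbounded}
The logarithm of the number of all integral unitary representations of $G_n$ has exact order $\sqrt{n\log n}$. The proportion of them lying in $L$-packets of Arthur type tends to $0$.
\end{thm}

To pass from packets to representations we must control how often a representation is repeated. This turns out to be bounded independently of $n$.

\begin{thm}[Theorem \ref{thm packets}]\label{intro packets}
An integral representation with exponents at most $m$ lies in at most $2^{m(m+1)}$ local Arthur packets. The bound is attained for all large $n$.
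\end{thm}

Let us describe the proofs. Place the summand $S_a\otimes S_b$ of an Arthur parameter at the point $(a,b)$. When every allowed summand occurs, we encode the members of the packet by diagrams of horizontal and vertical bars. Rotating one bar changes the parameter but not the representation. If the multiplicities are large, the bars can be rotated independently, and making them all vertical leads to an $L$-packet of Arthur type. Unitary induction reduces an arbitrary parameter to this case. For bounded exponents, most parameters have large multiplicities, which gives Theorem \ref{intro bounded}. For unbounded exponents, a typical parameter omits many summands. Next to an omitted summand we can insert horizontal bars that survive in an invariant of the representation, which gives Theorem \ref{intro unbounded}.

\begin{rmk}
In Theorem \ref{intro unbounded} we locate the coefficient of $\sqrt{n\log n}$ within a factor of $\sqrt2$, but we do not prove that it has a limit. We also do not treat other groups or non-integral representations.
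\end{rmk}

The article is arranged as follows. We collect the results that we use in \S\ref{sec background} and give precise statements in \S\ref{sec results}. Diagrams are introduced in \S\ref{sec basic}, and \S\ref{sec rotation} determines when two diagrams give the same representation. We prove Theorems \ref{intro bounded} and \ref{intro packets} in \S\ref{sec bounded}, and Theorem \ref{intro unbounded} in \S\ref{sec unbounded}.

\section{Background}\label{sec background}

We use the local Langlands correspondence and the local Arthur packets of \cite{Art13} (see also \cite{AGIKMS24}). Representations are counted up to isomorphism. If $\phi_\pi$ is the $L$-parameter of an irreducible representation $\pi$, then its infinitesimal character is the $(2n+1)$-dimensional representation $w\mapsto\phi_\pi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$ of $W_F$.

\subsection{Local Arthur packets}

Let $S_a$ be the irreducible representation of $\SL_2(\BC)$ of dimension $a$. A \emph{vertex} is an element of
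\[
\VV=\{(a,b)\in\Z_{>0}^2 \mid a\equiv b \bmod 2\}.
\]
We also write $(a,b)=[A,B]$, where $A=\frac{a+b}{2}-1$ and $B=\frac{a-b}{2}$. The vertices are then the pairs of integers $[A,B]$ with $|B|\leq A$.

\begin{defn}
A \emph{parameter} is a finitely supported function $\psi:\VV\to\Z_{\geq0}$ for which $\dim\psi=\sum\psi(a,b)\,ab$ is an odd number $2n+1$. We identify it with the local Arthur parameter $\bigoplus(S_a\otimes S_b)^{\oplus\psi(a,b)}$ of $G_n$, which is trivial on $W_F$.
\end{defn}

The first factor of $S_a\otimes S_b$ belongs to the Deligne $\SL_2$. We write $\Pi_\psi$ for the Arthur packet, $\phi_\psi$ for the associated $L$-parameter, and $\chi_\psi$ for the infinitesimal character of $\phi_\psi$. The largest exponent contributed by the vertex $[A,B]$ is $A$. Put $\Psi(\pi)=\{\psi\mid\pi\in\Pi_\psi\}$.

\begin{thm}\label{thm facts}\
\begin{enumerate}
\item Every member of $\Pi_\psi$ has infinitesimal character $\chi_\psi$, and every local Arthur packet containing an integral representation comes from a parameter as above (\cite{Moe09}).
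\item An integral representation $\pi$ is unitary if and only if $\Psi(\pi)\neq\emptyset$ (\cite{Art13, AM25}).
\item The map $\psi\mapsto\phi_\psi$ is injective and $\Pi_{\phi_\psi}\subset\Pi_\psi$. We have $|\Pi_{\phi_\psi}|=2^{k-1}$, where $k$ is the number of odd $a$ such that $\psi(a,b)>0$ for some $b$ (\cite[Theorem 1.5.1, Proposition 7.4.1]{Art13}).
\item If $\pi\in\Pi_\psi$, then the partition of $2n+1$ given by $\phi_\pi|_{\SL_2(\BC)}$ dominates the one given by $\phi_\psi|_{\SL_2(\BC)}$ (\cite{Moe09}; see also \cite{HLLZ22}).
\end{enumerate}
\end{thm}

The sum of the squares of the parts of the latter partition is
\[
\wt(\psi)=\sum\psi(a,b)\,a^2b.
\]
Since the sum of squares increases with dominance, Part (4) gives
\begin{equation}\label{eq weight}
\Pi_{\phi_\psi}\cap\Pi_{\psi'}\neq\emptyset\quad\Longrightarrow\quad\wt(\psi)\geq\wt(\psi').
\end{equation}

\subsection{Extended multi-segments}

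The \emph{rows} of $\psi$ are its irreducible summands, counted with multiplicity. The row $i$ has vertex $(a_i,b_i)=[A_i,B_i]$. Write $i\to j$ if $A_i<A_j$ and $B_i<B_j$. For rows with different vertices, write $i\prec j$ if $A_i\leq A_j$ and $B_i\geq B_j$. Extend $\prec$ by fixing a total order on the copies of each vertex. Two distinct rows are then comparable for exactly one of $\to$ and $\prec$, and in the second case we call them \emph{nested}. Put
\[
d(i,j)=|A_i-A_j|+|B_i-B_j|.
\]
A total order on the rows is \emph{admissible} if it extends $\to$. It is \emph{very admissible} if $B_i$ is weakly increasing along it.

An extended multi-segment in the sense of \cite{Ato22a} attaches to each row an integer $0\leq l_i\leq b_i/2$ and a sign $\eta_i$, the sign being ignored if $l_i=b_i/2$. As in \cite{AM25}, we record this pair by the \emph{label}
\begin{equation}\label{eq label}
\mu_i=(-1)^{\sum_{j<i}(b_j-1)}\eta_i\,(b_i-2l_i).
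\end{equation}
A \emph{labeling} is any family of integers $\mu_i\equiv b_i\bmod 2$. In terms of labels, the \emph{row exchange} of \cite[\S4.2]{Ato22a} transposes two adjacent rows $i\prec j$, standing in either order, and makes the single change
\[
\mu_j\longmapsto2\mu_i-\mu_j.
\]
Row exchanges are involutions and satisfy the braid relations. Indeed, both ways of reversing three consecutive rows $i\prec j\prec k$ give the labels $\mu_i$, $2\mu_i-\mu_j$, $\mu_k+2\mu_i-2\mu_j$. Hence a labeling for one admissible order determines a labeling for every admissible order.

\begin{defn}
A labeling for a very admissible order is \emph{valid} if $|\mu_i|\leq\min(a_i,b_i)$ for all $i$ and if, in every admissible order, any two adjacent rows satisfy
\begin{equation}\label{eq adjacent}
|\mu_i-\mu_j|\leq d(i,j).
\end{equation}
\end{defn}

These are the non-vanishing conditions of \cite[Theorem 3.6, Proposition 4.1, Theorem 4.4]{Ato22a}, rewritten using \eqref{eq label}. An extended multi-segment must also satisfy $\prod_i(-1)^{\lfloor b_i/2\rfloor+l_i}\eta_i^{b_i}=1$. As $\sum b_i$ is odd, this holds for exactly one of $\mu$ and $-\mu$. We write $\pi(\psi,\mu)=\pi(\psi,-\mu)$ for the representation attached to that one.

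\begin{thm}[\cite{Moe11, Xu21, Ato22a}]\label{thm parametrization}
For a fixed very admissible order, $\mu\mapsto\pi(\psi,\mu)$ is a bijection from the valid labelings, taken up to a global sign, onto $\Pi_\psi$. The representation is unchanged on passing to another very admissible order by row exchanges.
\end{thm}

\subsection{Operators}

Let $e_v$ be the indicator function of a vertex $v=(a,b)$, and put $e_v=0$ if $ab=0$. Let $\sigma_v$ be the Speh representation of $\GL_{ab}(F)$ with Arthur parameter $S_a\otimes S_b$.

\begin{thm}\label{thm operators}
Let $\mu$ be a valid labeling of $\psi$ for a very admissible order, and let $\pi=\pi(\psi,\mu)$.
\begin{enumerate}
\item Suppose that a row $[A-1,B]$ is immediately followed by a row $[A,B+1]$ and that their labels differ by $2$. If $A>B+1$, replace them by $[A,B]$, $[A-1,B+1]$ and keep all other labels. If $A=B+1$, replace them by $[A,B]$ and negate the labels of all later rows. For suitable labels on the new rows, the result is valid and its representation is $\pi$ (\cite[Theorem 5.2]{Ato22a}, \cite{HLL22}).
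\item Reverse the order, replace each $[A,B]$ by $[A,-B]$, and keep the labels. The result is valid and its representation is the Aubert dual of $\pi$ (\cite[Theorem 6.2]{Ato22a}).
\item For $v=[A,B]$, we have $\sigma_v\rtimes\pi=\bigoplus_{\mu'}\pi(\psi+2e_v,\mu')$. Here $\mu'$ runs over the valid labelings obtained by inserting two copies of $v$, with a common label, directly after the rows with $B_i\leq B$ (\cite[Theorem 4.4]{Ato22b}). Every member of $\Pi_{\psi+2e_v}$ arises in this way from a member of $\Pi_\psi$ (\cite[\S2.4]{Art13}).
\end{enumerate}
\end{thm}

Part (1) is the union-intersection operator for two rows with the same $b$. Labels differing by $2$ either have the same sign and $l_{i+1}=l_i\pm1$, or have opposite signs and $l_i+l_{i+1}=b-1$. These are the three cases in which the operator applies. It fixes the pairs $(l_j,\eta_j)$ of the other rows, and it changes the sign in \eqref{eq label} only when a row disappears. In Part (2), the formula of \cite{Ato22a} multiplies all labels by one sign, which we may ignore.

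\section{Statement of results}\label{sec results}

For an integral infinitesimal character $\chi$ of $G_n$, let $u(\chi)$ be the number of irreducible unitary representations with infinitesimal character $\chi$. Let $p(\chi)$ be the number of parameters with $\chi_\psi=\chi$. Let $u(n,m)$ and $p(n,m)$ be the sums of these numbers over the $\chi$ with exponents at most $m$, and let $u(n)$ and $p(n)$ be the sums over all $\chi$.

\begin{thm}[count for bounded exponents]\label{thm bounded}
Fix $m\geq1$. Uniformly in $\chi$ with exponents at most $m$,
\begin{equation}\label{eq fixed chi}
u(\chi)=2^mp(\chi)+O_m\bigl(n^{m(m+1)-1}\bigr).
\end{equation}
Consequently, as $n\to\infty$,
\begin{equation}\label{eq fixed m}
u(n,m)\sim\frac{2^m\,(2n)^{m(m+2)}}{(m(m+2))!\,\prod_{j=0}^m((2j+1)!)^2}.
\end{equation}
All but a proportion $O_m(1/n)$ of these $u(n,m)$ representations lie in $L$-packets of Arthur type.
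\end{thm}

\begin{thm}[count for unbounded exponents]\label{thm unbounded}
We have
\[
\frac{\pi}{\sqrt3}<\liminf_{n\to\infty}\frac{\log u(n)}{\sqrt{n\log n}}\leq\limsup_{n\to\infty}\frac{\log u(n)}{\sqrt{n\log n}}\leq\frac{\sqrt2\,\pi}{\sqrt3}.
\]
There is $c>0$ such that, for large $n$, the proportion of these representations lying in $L$-packets of Arthur type is at most $\exp(-c\sqrt{n\log n})$.
\end{thm}

\begin{thm}[packets containing a representation]\label{thm packets}
Fix $m\geq1$.
\begin{enumerate}
\item If $\pi$ is integral with exponents at most $m$, then $|\Psi(\pi)|\leq2^{m(m+1)}$. For every large $n$, equality holds for some such representation of $G_n$.
\item Choose $\pi$ uniformly among the representations counted by $u(n,m)$. As $n\to\infty$, the probability that $|\Psi(\pi)|=2^k$ tends to $2^{-m(m+1)}\binom{m(m+1)}{k}$.
\end{enumerate}
\end{thm}

\section{Basic notions and lemmas}\label{sec basic}

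Until the end of \S\ref{sec bounded}, we fix $m\geq1$ and consider parameters supported on
\[
\VV_m=\{[A,B]\mid |B|\leq A\leq m\},\qquad|\VV_m|=(m+1)^2.
\]
We write $\psi\geq k$ if $\psi(v)\geq k$ for all $v\in\VV_m$, and we call $\psi$ \emph{full} if $\psi\geq1$. A vertex is \emph{inner} if $A<m$. The rows with a given value of $B$ form a \emph{column}. The \emph{standard order} lists the columns by increasing $B$, and each column increasingly for $\prec$.

\subsection{Valid labelings of a full parameter}

Let $h$ be a function on $\VV_m$, viewed as a labeling for the standard order that is constant on the copies of each vertex. Extend it by $h[|B|-1,B]=0$. For $[A,B]\in\VV_m$, put
\begin{equation}\label{eq steps}
s[A,B]=h[A,B]-h[A-1,B],\qquad s^-[A,B]=(-1)^{\sum_{A'<A}\psi[A',B]}s[A,B].
\end{equation}
Put also $h^-[A,B]=\sum_{A'=|B|}^{A}s^-[A',B]$, so that $h^-[|B|-1,B]=0$.

A row with vertex $v$ keeps the label $h(v)$ when it is moved to the end of its column. When it is moved to the start of its column, its label is reflected successively in the labels of the rows it passes. By induction on $A$, the result is $h^-(v)$. Two copies of a row give two equal reflections, which cancel. (For rows with label $\pm1$, this cancellation is used in \cite[\S4]{HKT26}.) Thus
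\begin{equation}\label{eq reflection}
h^-(v)=R_v(h(v)),
\end{equation}
where the bijection $R_v$ of $\Z$ depends only on $\psi$ and on the values of $h$ at the vertices of odd multiplicity.

\begin{lemma}\label{lem local}
Let $\psi$ be full. The valid labelings for the standard order are the functions $h$ such that $s[A,B]=\pm1$ for all $[A,B]\in\VV_m$, and
\begin{equation}\label{eq rung}
r[A,B]:=h^-[A,B+1]-h[A,B]=\pm1
\end{equation}
whenever $[A,B]$ and $[A,B+1]$ lie in $\VV_m$.
\end{lemma}

\begin{proof}
Since $\psi$ is full, a covering pair for $\prec$ consists of two successive copies of a vertex, or has vertices $[A,B]$ and $[A+1,B]$, or has vertices $[A,B+1]$ and $[A,B]$. Pairs of the first two kinds are adjacent in the standard order. A pair of the third kind becomes adjacent when $[A,B]$ is moved to the end of its column and $[A,B+1]$ to the start of its column.

Taking parities into account, the stated conditions therefore say two things: the first row of each column has label $\pm1$, and each covering pair satisfies \eqref{eq adjacent} in one particular order. So they are necessary. They also imply $|h[A,B]|\leq A-|B|+1=\min(a,b)$. It remains to deduce \eqref{eq adjacent} for adjacent rows $i,j$ in an arbitrary admissible order.

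Regard $\{i,j\}$ as a block. The admissible orders in which $i,j$ are adjacent are connected by three kinds of moves: exchanging two other rows, exchanging $i$ and $j$ if they are nested, and moving the block past a row $q$ nested with both. The first two moves preserve $|\mu_i-\mu_j|$. So does the third, unless $q$ lies between $i$ and $j$ for $\prec$. Indeed, in the other cases either both labels are reflected in $\mu_q$ or neither changes. This proves \eqref{eq adjacent} for covering pairs in every order.

Now let $i\prec j$, and induct on the number of rows $k$ with $i\prec k\prec j$. Choose such a $k$ as close to the block as possible. By symmetry, assume that it precedes the block and that the block reads $i,j$. If $q$ stands between $k$ and the block and $k\to q$, then neither $q\to i$ nor $q\to j$, because $k$ is nested with $i$ and $j$. We may therefore move all these $q$ beyond the block, keeping their relative order, and then move $k$ up to the block. By the choice of $k$, this preserves $|\mu_i-\mu_j|$. Exchanging $k$ with $i$ gives the order $i,k,j$ and changes neither $\mu_i$ nor $\mu_j$. By induction,
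\[
|\mu_i-\mu_j|\leq d(i,k)+d(k,j)=d(i,j).
\]

Finally, let $i\to j$. All moves now preserve $|\mu_i-\mu_j|$. A row $k$ with vertex $[A_j,B_i]$ satisfies $i\prec k$ and $j\prec k$. We can bring it next to the block, and then between $i$ and $j$ without changing their labels. The same inequality applies.
\end{proof}

\subsection{Diagrams}

A \emph{cell} is an element of
\[
\CC_m=\{(\alpha,\beta)\in\Z_{>0}^2\mid\alpha\not\equiv\beta\bmod2,\ \alpha+\beta\leq2m+1\},\qquad|\CC_m|=m(m+1).
\]
The cell $f=(\alpha,\beta)=(A+B+1,A-B)$ has four \emph{corners}
\begin{align*}
f_W&=(\alpha-1,\beta)=[A-1,B],&f_E&=(\alpha+1,\beta)=[A,B+1],\\
f_N&=(\alpha,\beta+1)=[A,B],&f_S&=(\alpha,\beta-1)=[A-1,B+1].
\end{align*}
Each corner lies in $\VV_m$ or on one of the axes $a=0$, $b=0$. The cells with a given $B$ form the \emph{strip} $B$, which lies between the columns $B$ and $B+1$.

\begin{defn}
A \emph{diagram} $D$ places in each cell $f$ either nothing, or a horizontal bar joining $f_W$ to $f_E$, or a vertical bar joining $f_S$ to $f_N$. It is \emph{compatible} with $\psi$ if the number of bars ending at each inner vertex $v$ is congruent to $\psi(v)$ modulo $2$. We write $S(D)$ for the set of cells with a bar and $H(D)$ for the set of cells with a horizontal bar. We call $D$ \emph{vertical} if $H(D)=\emptyset$.
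\end{defn}

Let $h$ be as in Lemma \ref{lem local}. Note that \eqref{eq rung} also holds when one of the two points is on an axis. Hence, in the cyclic sequence
\[
h(f_W),\quad h(f_N),\quad h^-(f_E),\quad h^-(f_S),
\]
consecutive terms differ by $1$. The \emph{diagram of $h$} has a horizontal bar in $f$ if $h(f_N)\neq h^-(f_S)$, and a vertical bar if $h(f_W)\neq h^-(f_E)$. At most one of these occurs. This way of recording a height function by two non-crossing systems of edges is familiar from the six-vertex model (see, e.g., \cite{Lis21}).

\begin{prop}\label{prop diagrams}
Let $\psi$ be full. Taking the diagram is a bijection from the valid labelings, up to sign, onto the diagrams compatible with $\psi$.
\end{prop}

\begin{proof}
Consider the cell with $f_N=[A,B]$. Let $x,y\in\{0,1\}$ be its numbers of horizontal and vertical bars. Checking the three possibilities gives
\begin{equation}\label{eq cell}
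\begin{aligned}
s[A,B]&=(-1)^x\,r[A-1,B]=-(-1)^y\,r[A,B],\\
s^-[A,B+1]&=-(-1)^y\,r[A-1,B]=(-1)^x\,r[A,B].
\end{aligned}
\end{equation}
At the foot of the strip we have $s[B,B]=-r[B,B]$ if $B\geq0$, and $s^-[-B-1,B+1]=r[-B-1,B]$ if $B<0$. These agree with \eqref{eq cell} if a missing cell is regarded as empty. So an arbitrary choice of bars in the strip $B$, together with one sign, determines consistent values of $r[\cdot,B]$, $s[\cdot,B]$ and $s^-[\cdot,B+1]$.

The strips $B-1$ and $B$ fit together exactly when \eqref{eq steps} holds in the column $B$. For $A=|B|$, this fixes the relative sign of the two strips. The remaining conditions are
\[
s[A,B]\,s[A+1,B]\,s^-[A,B]\,s^-[A+1,B]=(-1)^{\psi[A,B]}\qquad(|B|\leq A<m).
\]
Use \eqref{eq cell} to express the first two factors through $r[A,B]$, and the last two through $r[A,B-1]$. The left side becomes $(-1)^\delta$, where $\delta$ is the number of bars ending at $[A,B]$. Thus the conditions say that the diagram is compatible with $\psi$, and one global sign remains free.
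\end{proof}

For full $\psi$, we write $\pi(\psi,D)$ for the member of $\Pi_\psi$ with diagram $D$.

\begin{exmp}
Let $m=1$. The cells are $(2,1)$ and $(1,2)$, and the only inner vertex is $(1,1)$. It meets the horizontal bar in $(2,1)$ and the vertical bar in $(1,2)$. Hence the packet of a full parameter has $5$ members if $\psi(1,1)$ is even, and $4$ members if $\psi(1,1)$ is odd.
\end{exmp}

\begin{lemma}\label{lem dual}
Let $\psi$ be full, and let $\psi^t$ and $D^t$ be obtained by interchanging the coordinates $a$ and $b$. Then $\pi(\psi^t,D^t)$ is the Aubert dual of $\pi(\psi,D)$.
\end{lemma}

\begin{proof}
Reverse each column of the standard order, so that the labels become $h^-$, and apply Theorem \ref{thm operators}(2). The dual has the labeling $\hat h[A,-B]=h^-[A,B]$ for the standard order. By \eqref{eq steps}, we also have $\hat h^-[A,-B]=h[A,B]$. So the diagram of $\hat h$ is $D^t$.
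\end{proof}

\section{Rotation of bars}\label{sec rotation}

For a cell $f=(\alpha,\beta)$, put
\[
\partial f=e_{f_W}+e_{f_E}-e_{f_N}-e_{f_S}.
\]
By the Clebsch--Gordan formula, adding $\partial f$ does not change the infinitesimal character. A direct computation gives $\wt(\partial f)=2\beta>0$. The functions $\partial f$ are linearly independent, because $f_E$ is the only corner with largest first coordinate and it determines $f$. For $H\subset\CC_m$, put $\partial H=\sum_{f\in H}\partial f$.

\subsection{Parameters with large multiplicities}

\begin{lemma}[rotation]\label{lem rotation}
Let $D$ have a vertical bar in $f$, and let $D'$ be obtained by making that bar horizontal. Suppose that $\psi$ and $\psi'=\psi-\partial f$ are both full. Then $D$ is compatible with $\psi$ if and only if $D'$ is compatible with $\psi'$. In that case, $\pi(\psi,D)=\pi(\psi',D')$.
\end{lemma}

\begin{proof}
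At each corner of $f$ in $\VV_m$, both the multiplicity and the number of bars change by one. This gives the first claim. Write $f=(\alpha,\beta)$ and $f_N=[A,B]$. Let $h$ have diagram $D$. For some integer $w$ and sign $\epsilon$,
\[
h(f_W)=w,\qquad h(f_N)=h^-(f_S)=w+\epsilon,\qquad h^-(f_E)=w+2\epsilon.
\]

Suppose first that $\alpha,\beta\geq2$. Move one copy of $f_W$ to the end of the column $B$. The rows $[A',B]$ with $A'\geq A$ acquire the labels $2w-h[A',B]$. Move one copy of $f_E$ to the start of the column $B+1$. The two moved rows are now adjacent, with labels $w$ and $w+2\epsilon$. Theorem \ref{thm operators}(1) replaces them by rows $f_N$ and $f_S$, and gives a valid labeling of $\psi'$ with the same representation.

We now return to the standard order. The new row $f_N$ keeps its label and arrives next to the old copies of $f_N$, whose label is $w-\epsilon$. By validity, its own label is $w-\epsilon$. The rows that it passes are reflected in this label. Moving the new row $f_S$ into place changes no other label. The resulting function is therefore
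\[
h'[A',B]=h[A',B]-2\epsilon\quad(A'\geq A),\qquad h'=h\ \text{ elsewhere}.
\]
The multiplicities have changed parity exactly at the four corners of $f$. By \eqref{eq steps}, the values $s[A,B]$ and $s^-[A,B+1]$ change from $\epsilon$ to $-\epsilon$, and all other values of $s$ and $s^-$ are unchanged. So both sides of the strip $B$ are translated by $-2\epsilon$ from the level $A$ onwards, and the other strips are unaffected. The diagram of $h'$ is thus $D'$.

Suppose next that $\beta=1$, so that $\alpha\geq2$ and $f_S$ is on an axis. We argue in the same way, except that no row $f_S$ appears and the labels in all columns after $B$ are negated. In the column $B+1$, the parity changes only at the first vertex $f_E$. Hence $s^-[A,B+1]$ changes sign and the later values of $s^-[\cdot,B+1]$ do not, exactly as before. The later strips are negated, which does not change their bars. We again obtain $D'$.

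Finally, let $\alpha=1$. The previous case applies to $(\psi'^t,D'^t)$ and gives $\pi(\psi'^t,D'^t)=\pi(\psi^t,D^t)$. We conclude by Lemma \ref{lem dual}.
\end{proof}

The vertical diagrams compatible with a parameter $\psi$ can be listed one vertical line at a time. If $a$ is odd, then
\begin{equation}\label{eq vertical}
\text{the cell $(a,b+1)$ has a bar}\iff\psi(a,1)+\psi(a,3)+\dots+\psi(a,b)\text{ is odd}.
\end{equation}
If $a\in\{2,4,\dots,2m\}$, then the cell $(a,1)$ may be chosen freely and it determines the cells above it. So there are exactly $2^m$ such diagrams.

\begin{prop}\label{prop L-packet}
If $\psi\geq2$, then $\Pi_{\phi_\psi}=\{\pi(\psi,D)\mid D\text{ is vertical}\}$.
\end{prop}

\begin{proof}
Suppose that $\pi(\psi,D)\in\Pi_{\phi_\psi}$ and $f\in H(D)$. The parameter $\psi+\partial f$ is full, so its packet contains $\pi(\psi,D)$ by Lemma \ref{lem rotation}. This contradicts \eqref{eq weight}. Hence the left side is contained in the right side. Both have $2^m$ elements, the left side by Theorem \ref{thm facts}(3).
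\end{proof}

\begin{cor}\label{cor invariants}
Let $\psi\geq4$ and $\pi=\pi(\psi,D)$. Then $\phi_\pi=\phi_\lambda$, where $\lambda=\psi+\partial H(D)\geq2$. If also $\pi=\pi(\psi',D')$ with $\psi'\geq4$, then $\psi'+\partial H(D')=\lambda$ and $S(D')=S(D)$.
\end{cor}

\begin{proof}
Rotate the horizontal bars one at a time. A vertex is the corner $f_N$ of at most one cell and the corner $f_S$ of at most one cell, so all multiplicities stay at least $2$. We obtain $\pi=\pi(\lambda,D_0)$, where $D_0$ is vertical and $S(D_0)=S(D)$. By Proposition \ref{prop L-packet}, $\phi_\pi=\phi_\lambda$. Hence $\pi$ determines $\lambda$, and then it determines $D_0$ by Proposition \ref{prop diagrams}.
\end{proof}

\subsection{Arbitrary parameters}

Let $\tau$ be the parabolic induction of the tensor product of the $\sigma_v$, with each $v\in\VV_m$ taken twice. For any parameter $\psi$, put $\psi^+=\psi+4\sum_{v\in\VV_m}e_v$. The same diagrams are compatible with $\psi$ and with $\psi^+$. For $\pi\in\Pi_\psi$, let $\DD(\psi,\pi)$ be the set of compatible diagrams $D$ such that $\pi(\psi^+,D)$ is a summand of $\tau\rtimes\pi$.

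\begin{lemma}\label{lem induction}
The set $\DD(\psi,\pi)$ consists of the diagrams of the valid labelings of $\psi^+$ that agree on $\supp\psi$ with the labeling of $\pi$, for the standard order. As $\pi$ runs over $\Pi_\psi$, these sets are nonempty and partition the compatible diagrams. In particular, $|\Pi_\psi|\leq3^{m(m+1)}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm operators}(3) repeatedly. After each step, move the inserted pair to its place in the standard order. Each row that it passes is reflected twice in the same label, so no label changes. The sets are disjoint because the restriction of a labeling to $\supp\psi$ determines $\pi$.
\end{proof}

\section{The count for bounded exponents}\label{sec bounded}

Call a parameter \emph{thin} if $\psi(v)\leq3$ for some $v\in\VV_m$.

\begin{lemma}\label{lem thin}
There are $O_m(n^{m(m+1)-1})$ thin parameters of $G_n$ with a given infinitesimal character, and $O_m(n^{m(m+2)-1})$ in total.
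\end{lemma}

\begin{proof}
Consider the linear map $\R^{\VV_m}\to\R^{m+1}$ giving the multiplicities of $|\cdot|^0,\dots,|\cdot|^m$ in $\chi_\psi$. It is surjective, as the vertices $(2j+1,1)$ show. Its kernel has dimension $m(m+1)$ and contains every $\partial f$. Each vertex is a corner of some cell, so no coordinate vanishes on the kernel. Fixing $\chi_\psi$ and one value $\psi(v)$ therefore leaves an affine space of dimension $m(m+1)-1$. This space has at most $(2n+2)^{m(m+1)-1}$ integer points with coordinates in $[0,2n+1]$. The second claim follows because there are $O_m(n^m)$ infinitesimal characters.
\end{proof}

We also use Schur's theorem (\cite[\S3.15]{Wil94}). If $c_1,\dots,c_k$ are positive integers with greatest common divisor $1$, then the number of solutions of $\sum c_ix_i=N$ in non-negative integers is asymptotic to $N^{k-1}/((k-1)!\prod c_i)$.

\begin{proof}[Proof of Theorem \ref{thm bounded}]
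The $L$-packets of the full parameters are disjoint, consist of unitary representations, and have $2^m$ members each. By Theorem \ref{thm facts} and Corollary \ref{cor invariants}, every other unitary representation with infinitesimal character $\chi$ lies in the Arthur packet of a thin parameter. Let $\theta$ be the number of thin parameters with $\chi_\psi=\chi$. Using Lemma \ref{lem induction}, we obtain
\[
2^m(p(\chi)-\theta)\leq u(\chi)\leq2^mp(\chi)+3^{m(m+1)}\theta.
\]
Lemma \ref{lem thin} now gives \eqref{eq fixed chi}. Summing over $\chi$ gives $u(n,m)=2^mp(n,m)+O_m(n^{m(m+2)-1})$, and the same error term bounds the number of representations outside the $L$-packets of Arthur type. Finally, $|\VV_m|-1=m(m+2)$ and
\[
\prod_{(a,b)\in\VV_m}ab=\prod_{A=0}^m\prod_{B=-A}^{A}(A+B+1)(A-B+1)=\prod_{A=0}^m((2A+1)!)^2.
\]
Schur's theorem applied to $p(n,m)$ gives \eqref{eq fixed m}.
\end{proof}

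\begin{proof}[Proof of Theorem \ref{thm packets}]
We may assume that $\Psi(\pi)\neq\emptyset$. Fix an irreducible summand $\pi^+$ of $\tau\rtimes\pi$. For every $\psi\in\Psi(\pi)$, Lemma \ref{lem induction} gives a diagram $D$ with $\pi^+=\pi(\psi^+,D)$. By Corollary \ref{cor invariants}, the function $\psi+\partial H(D)$ and the set $S=S(D)$ do not depend on $\psi$. Thus $\psi$ is determined by the subset $H(D)$ of $S$, and
\[
|\Psi(\pi)|\leq2^{|S|}\leq2^{m(m+1)}.
\]

Now let $\pi=\pi(\lambda,D)$ with $\lambda\geq4$ and $D$ vertical. Since $\lambda$ is full, $\DD(\lambda,\pi)=\{D\}$, so the set $S$ above is $S(D)$. Rotating any subset of the bars lowers each multiplicity by at most $2$. By Lemma \ref{lem rotation}, we get $\lambda-\partial H\in\Psi(\pi)$ for all $H\subset S(D)$. These parameters are distinct, and so
\begin{equation}\label{eq cube}
|\Psi(\pi(\lambda,D))|=2^{|S(D)|}.
\end{equation}

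Fix a vertical diagram $D$. Compatibility prescribes the parity of $\lambda$ at the $m^2$ inner vertices and imposes nothing else. Apply Schur's theorem with the weight $2ab$ at the inner vertices and $ab$ at the others. These weights include $2$ and $2m+1$, so their greatest common divisor is $1$. It follows that the number of compatible $\lambda\geq4$ of dimension $2n+1$ is asymptotic to $2^{-m^2}p(n,m)$, whatever $D$ is.

Taking $S(D)=\CC_m$ in \eqref{eq cube} completes Part (1). The representations $\pi(\lambda,D)$ just counted are distinct, and their total number is asymptotic to $2^mp(n,m)\sim u(n,m)$. Hence $S(D)$ is asymptotically uniform among the subsets of $\CC_m$, and Part (2) follows from \eqref{eq cube}.
\end{proof}

\section{The count for unbounded exponents}\label{sec unbounded}

\subsection{The number of parameters}

For $t>0$, put
\[
Z(t)=\prod_{(a,b)\in\VV}(1-e^{-tab})^{-1}=\sum_{N\geq0}P(N)e^{-tN},
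\]
so that $p(n)=P(2n+1)$. The number of vertices with $ab\leq X$ is asymptotic to $\frac12X\log X$. Partial summation gives
\begin{equation}\label{eq Z}
\log Z(t)\sim\frac{\pi^2}{12}\,\frac{\log(1/t)}{t}\qquad(t\to0).
\end{equation}
The sequence $P(N)$ is weakly increasing, since we can add $e_{(1,1)}$. Kohlbecker's Tauberian theorem (\cite{Koh58}) then converts \eqref{eq Z} into $\log P(N)\sim\inf_{t>0}(tN+\log Z(t))$. With $t_n=\pi\sqrt{\log n/(48n)}$, this reads
\begin{equation}\label{eq p(n)}
\log p(n)\sim(2n+1)t_n+\log Z(t_n)\sim\frac{\pi}{\sqrt3}\sqrt{n\log n}.
\end{equation}

\subsection{The upper bound}

\begin{prop}\label{prop upper}
We have $\log u(n)\leq(\pi\sqrt{2/3}+o(1))\sqrt{n\log n}$.
\end{prop}

\begin{proof}
We bound the number of pairs consisting of a parameter and a valid labeling for the standard order. Let the column $B$ have rows $[A_i,B]$ with $A_1\leq\dots\leq A_k$. Put $A_0=|B|-1$ and $\mu_0=0$. Validity gives $|\mu_i-\mu_{i-1}|\leq A_i-A_{i-1}$ for $1\leq i\leq k$. The parity of $\mu_i$ is fixed, so it has at most $A_i-A_{i-1}+1$ possible values once $\mu_{i-1}$ is known. We encode the choice by an integer $C_i$ with $A_{i-1}\leq C_i\leq A_i$. The labeled column is then determined by the weakly increasing sequence $C_1,A_1,\dots,C_k,A_k$.

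For $[A,B]=(a,b)$, put $z_A=e^{-tab/2}$, and put $z_{A_0}=z_{|B|}$. As $z_A$ is weakly decreasing, we have $\prod_iz_{A_i}^2\leq\prod_iz_{C_i}z_{A_i}$. The sum of the right side over all weakly increasing sequences is at most $\prod_{A\geq A_0}(1-z_A)^{-1}$. Multiplying over the columns gives
\[
u(n)e^{-(2n+1)t}\leq Z(t/2)\prod_{B\in\Z}\bigl(1-e^{-t(2|B|+1)/2}\bigr)^{-1}.
\]
The last product is $\exp(O(1/t))$. Now take $t=\sqrt2\,t_n$ and use \eqref{eq Z}.
\end{proof}

\subsection{The lower bound}

We construct new representations by making independent local changes, as in Kesten's pattern theorem (\cite{Kes63}).

\begin{defn}
A \emph{window} is a quadruple of vertices $v_i=(a,b+2i)$, $0\leq i\leq3$, with $a$ odd and $b\equiv1\bmod8$. It is \emph{good} for $\psi$ if
\[
\psi(v_0)\in\{1,2\},\qquad\psi(v_1)=2,\qquad\psi(v_2)=0,\qquad\psi(v_3)=1,
\]
and $\psi(a,1)+\psi(a,3)+\dots+\psi(a,b)$ is even. We write $g(\psi)$ for the number of good windows.
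\end{defn}

Distinct windows are disjoint. For $1\leq i\leq3$, let $f_i=(a,b+2i-1)$ be the cell between $v_{i-1}$ and $v_i$.

\begin{prop}\label{prop injection}
We have $u(n)\geq\sum_\psi2^{g(\psi)}$, where $\psi$ runs over the parameters of $G_n$.
\end{prop}

\begin{proof}
Take $m=n$, so that every parameter of $G_n$ is supported on $\VV_m$. For $\pi\in\Pi_\psi$, consider the set of functions
\[
\Lambda(\pi)=\{\psi+\partial H(D)\mid D\in\DD(\psi,\pi)\}.
\]
These functions may take negative values. By Corollary \ref{cor invariants}, $\Lambda(\pi)$ is determined by the $L$-parameters of the summands of $\tau\rtimes\pi$. In particular, it does not depend on the choice of $\psi\in\Psi(\pi)$.

Fix $\psi$ and a compatible vertical diagram. By \eqref{eq vertical}, the cells $f_1,f_2,f_3$ of every good window are empty. Let $J$ be a set of good windows. For each window in $J$ in turn, put horizontal bars in $f_1$ and $f_2$, and switch the cells $(a\pm1,b+2)$ between empty and vertical. If $a=1$, only one of these two cells exists. Modulo $2$, this adds a square around $v_1$, apart from a side lying on the axis. Horizontal bars are placed only in cells with odd first coordinate, and only cells with even first coordinate are switched. So the result is a diagram $D_J$ compatible with $\psi$. By Lemma \ref{lem induction}, there is a unique $\pi_J\in\Pi_\psi$ with $D_J\in\DD(\psi,\pi_J)$.

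We claim that $\lambda_J=\psi+\partial H(D_J)$ is the unique element of $\Lambda(\pi_J)$ of least weight. Let $D\in\DD(\psi,\pi_J)$. Choose labelings $h$ and $h_J$ of $\psi^+$, with diagrams $D$ and $D_J$, that agree on $\supp\psi$. They have the same maps $R_v$ in \eqref{eq reflection}. Hence $h(v)=h_J(v)$ if and only if $h^-(v)=h_J^-(v)$.

Consider a window in $J$. The diagram $D$ has a horizontal bar in $f_i$ exactly when $h(v_i)\neq h^-(v_{i-1})$, and similarly for $D_J$. As $v_0,v_1\in\supp\psi$, we get $f_1\in H(D)$. Suppose that $f_3\notin H(D)$. As $v_3\in\supp\psi$ and $f_3\notin H(D_J)$, we have
\[
h^-(v_2)=h(v_3)=h_J(v_3)=h_J^-(v_2).
\]
Then $h(v_2)=h_J(v_2)$, and so $f_2\in H(D)$. Thus, for each window in $J$, the set $H(D)$ contains $f_1$ and at least one of $f_2,f_3$. Every $\partial f$ has positive weight, and $\wt(\partial f_2)<\wt(\partial f_3)$. Therefore $\wt(\partial H(D))\geq\wt(\partial H(D_J))$, with equality only if $H(D)=H(D_J)$. This proves the claim.

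It follows that $\pi_J$ determines $\lambda_J$. On a window in $J$, the function $\lambda_J$ takes the values $\psi(v_0)-1$, $0$, $-1$, $1$. Everywhere else it is at least $\psi$. So its negative values determine $J$, and then $\psi=\lambda_J-\partial H(D_J)$ is determined too. The map $(\psi,J)\mapsto\pi_J$ is therefore injective.
\end{proof}

\begin{lemma}\label{lem windows}
There is $c_0>0$ such that, for large $n$, at least half of the parameters of $G_n$ satisfy $g(\psi)\geq c_0\sqrt{n\log n}$.
\end{lemma}

\begin{proof}
Let $t=t_n$. Choose the numbers $\psi(a,b)$ independently, with
\[
\Pr(\psi(a,b)=k)=(1-e^{-tab})e^{-ktab}.
\]
Conditioned on $\dim\psi=2n+1$, this is the uniform distribution on the parameters of $G_n$. By \eqref{eq p(n)},
\begin{equation}\label{eq conditioning}
\Pr(\dim\psi=2n+1)=\frac{p(n)e^{-(2n+1)t}}{Z(t)}=\exp\bigl(-o(\sqrt{n\log n})\bigr).
\end{equation}

Let $K$ be the number of windows whose first vertex satisfies $1\leq tab\leq2$. Each odd $a\leq t^{-1/2}$ contributes $1/(8ta)+O(1)$ of them. Hence $K\geq c_1\sqrt{n\log n}$ for some $c_1>0$ and all large $n$. All four vertices of such a window satisfy $1\leq tab\leq14$. Each of them therefore takes each of the values $0,1,2$ with probability at least $\delta=(1-e^{-1})e^{-28}$.

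Reveal the values of $\psi$ upwards along each vertical line. Whatever the values below a window are, one choice of $\psi(v_0)\in\{1,2\}$ meets the parity condition. So each of the $K$ windows is good with conditional probability at least $\delta^4$. Thus $g(\psi)$ stochastically dominates a binomial variable with parameters $K$ and $\delta^4$. Chernoff's inequality gives
\[
\Pr\bigl(g(\psi)<\delta^4K/2\bigr)\leq\exp(-\delta^4K/8).
\]
For large $n$, this is less than half of the probability in \eqref{eq conditioning}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unbounded}]
The upper bound is Proposition \ref{prop upper}. Proposition \ref{prop injection} and Lemma \ref{lem windows} give
\[
u(n)\geq\tfrac12\,p(n)\,2^{c_0\sqrt{n\log n}}
\]
for large $n$. Together with \eqref{eq p(n)}, this is the strict lower bound.

A sum of $k$ distinct odd positive integers is at least $k^2$. By Theorem \ref{thm facts}(3), the $L$-packets of the parameters of $G_n$ therefore have at most $2^{\sqrt{2n+1}}p(n)$ members in all. Dividing by the lower bound for $u(n)$ proves the last assertion.
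\end{proof}

\end{document}
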